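\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\merge}{\mathit{merge}}
\newcommand{\nca}{\mathit{nca}}
\newcommand{\up}{\mathit{up}}
\newcommand{\down}{\mathit{down}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Splay Trees Merge in Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two sorted sets can be merged by splitting them wherever they interleave and joining the pieces. With balanced search trees this takes $O(\log^2 n)$ amortized time. We prove that with ordinary splay trees it takes $O(\log n)$ amortized time, even when arbitrary splits are allowed. Thus splay trees, with no added information, are optimal mergeable dictionaries. Georgiadis, Kaplan, Shafrir, Tarjan, and Werneck conjectured the same bound for merging paths in self-adjusting dynamic trees. We prove their conjecture for all forests of bounded Strahler number, which include paths and caterpillars. For Strahler number $\sigma$ our bound is $O(\sigma\log n)$. Both results follow from a weighted finger bound for splay trees that holds in the presence of splits, joins, and weight changes. We also settle a second conjecture of Georgiadis et al., by raising the cell probe lower bound for mergeable trees without cuts and parent queries from inverse-Ackermann to a tight $\Omega(\log n)$.
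\end{abstract}

\section{Introduction}

A \emph{mergeable dictionary} maintains disjoint sets of totally ordered keys under the following operations:
\begin{itemize}
\item $\mathit{insert}(x)$: Create a set containing only the new key $x$.
\item $\mathit{find}(x)$: Return the set containing $x$.
\item $\mathit{search}(A,x)$: Return the largest key of $A$ that is at most $x$.
\item $\mathit{split}(A,x)$: Separate the keys of $A$ that are at most $x$ from the rest.
\item $\merge(A,B)$: Replace $A$ and $B$, which may interleave arbitrarily, by their union.
\end{itemize}
The \emph{mergeable trees} of Georgiadis et al.~\cite{GKSTW} generalize this from sorted lists to heap-ordered rooted trees. They support the dynamic tree operations parent, root, nca (nearest common ancestor), insert, link, cut, and leaf deletion. They also support $\merge(v,w)$, which combines the paths from $v$ and from $w$ to their roots into one heap-ordered path.

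The natural algorithm for both problems cuts the two sequences into \emph{segments}, the maximal pieces that stay contiguous, and concatenates the segments in order. With $n$ keys a merge has $O(\log n)$ amortized segments~\cite{FT,GKSTW}, which gives a time bound of $O(\log^2 n)$. Georgiadis et al.\ conjectured that this algorithm runs in $O(\log n)$ amortized time when implemented with the self-adjusting dynamic trees of Sleator and Tarjan~\cite{ST85}, and they singled this out as their main open problem.

Since then, Iacono and \"Ozkan~\cite{IO} have obtained an $O(\log n)$ bound for dictionaries, using biased skip lists with explicitly maintained weights. Karczmarz~\cite{K} gave a simpler structure with the same bound, which is optimal~\cite{Lai,PD}. Neither result applies to splaying. Cole's dynamic finger theorem~\cite{CMSS,Cole} concerns one tree and unweighted distances, whereas merging calls for many trees and changing weights. A weighted finger bound~\cite{BDIL} was proved by Iacono and Langerman~\cite{IL} for a different algorithm, Greedy, on a fixed set of keys. Chmel et al.~\cite{Chmel} recently showed that splay trees are within a factor $\tilde O(\log\log n)$ of optimal on access sequences. We know of no published $o(\log^2 n)$ bound for merging by splaying, even if every tree is a path.

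In Section~\ref{sec:merge} we state a weighted finger bound for a changing collection of splay trees. We deduce that splay trees support all mergeable dictionary operations in $O(\log n)$ amortized time. We also deduce that the unmodified algorithm of Georgiadis et al.\ takes $O(\sigma\log n)$ amortized time on forests of Strahler number at most $\sigma$. This proves their conjecture when $\sigma$ is bounded; we do not prove it for all forests. Sections~\ref{sec:outside} and~\ref{sec:rounds} prove the finger bound from first principles. Section~\ref{sec:complexity} proves the lower bound and explains what remains of the conjecture.

We use the following terminology. A \emph{list} is a sequence of nodes stored in symmetric order in a splay tree. A \emph{run} is a contiguous part of a list, and $[u,v]$ is the run from $u$ to $v$ inclusive. The \emph{neighbors} of a node or run are the nodes just before and after it. The \emph{top} of a run is the node in it that is an ancestor of all the others. The \emph{path} of a splay at $x$ consists of the ancestors of $x$, including $x$, just before the splay. The splay \emph{touches} these nodes, and its \emph{cost} is their number. We write $\lg$ for $\log_2$.

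\section{Merging by Splaying}
\label{sec:merge}

\subsection{A Finger Bound for Rounds}

Start with one-node lists, and perform a sequence of three primitives: \emph{splay} at a node; \emph{detach} a subtree of a root, making it a separate tree; and \emph{attach} a tree as a missing subtree of a root. For the analysis we divide the sequence into \emph{rounds} and give each node $v$ a positive weight $w(v)$. A node is \emph{marked} in a round if it is splayed at any time during that round. We impose three rules.
\begin{description}
\item[(R1)] A detach or attach at $x$ is preceded, in the same round, by a splay at $x$.
\item[(R2)] Only marked nodes change weight, and they do so at the end of the round.
\item[(R3)] An unmarked node that starts the round in the same list as a marked node acquires no new neighbor.
\end{description}
By (R1), two nodes can become or cease to be neighbors only after one of them has been splayed in the current round.

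Suppose a list has total weight $W$ and marked nodes $x_1,\dots,x_k$, in order. Writing $w[u,v]$ for the weight of a run, we define its \emph{finger cost} to be
\[
F=k+\lg\frac{W}{w(x_1)}+\sum_{i=1}^{k-1}\lg\frac{w[x_i,x_{i+1}]}{w(x_{i+1})},
\]
or zero if $k=0$. Reversing the list does not change $F$.

At the time of a splay, the nodes splayed so far in the round, including the current one, divide the other nodes into maximal runs, called \emph{stretches}. The \emph{overhead} of the splay is the number of stretches and splayed nodes that its path meets. A detach or attach has overhead one. The \emph{price} of a round is the sum of its overheads, the finger costs of all lists at its start, the finger costs of all lists at its end, and the increases in $\lg w(v)$ over all nodes whose weight increases.

\begin{theorem}\label{thm:main}
The total cost of all splays is at most a constant times the total price of all rounds.
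\end{theorem}

We postpone the proof and first apply the theorem.

\subsection{Mergeable Dictionaries as Splay Trees}

Store each set in a splay tree. Do find, search, and split in the usual way, with $O(1)$ splays and at most one detach. To \emph{join} a tree onto a nonempty tree $C$ of smaller keys, splay the last node of $C$ and attach the tree there. To do $\merge(A,B)$, let $C$ be empty and repeat the following step while $A$ and $B$ are both nonempty.
\begin{description}
\item[Merge Step:] Splay the first node of each of $A$ and $B$, and rename so that $\min A<\min B$. Split $A$ at $\min B$. Join the lower piece onto $C$, and let $A$ be the upper piece.
\end{description}
Finish by joining the remaining set onto $C$.

For the analysis only, number the keys $1,\dots,n$ in sorted order. Give each node two numbers $\up(v)$ and $\down(v)$, initially one. Whenever $u<v$ become neighbors, set $\down(u)=\up(v)=v-u$. Let
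\[
w(v)=\up(v)+\down(v),\qquad \Psi=\sum_v\bigl(\lg\up(v)+\lg\down(v)\bigr).
\]
These are essentially the weights of~\cite{IO} and the potential of~\cite{FT,GKSTW}. The potential starts at zero and is never negative. All weights lie between $2$ and $2n$, so a round with a single splay and $O(1)$ other primitives has price $O(\log n)$.

Call a round an \emph{interleaving} if it has overhead $O(k)$, involves $O(1)$ lists, and has runs $S_1<\dots<S_k$ with the following properties. At the start, $S_1,S_3,\dots$ are consecutive in one list and $S_2,S_4,\dots$ are consecutive in another. At the end, $S_1,\dots,S_k$ are consecutive in one list. With $O(1)$ exceptions, the marked nodes are exactly the ends of these runs.

\begin{lemma}\label{lem:interleave}
The price of an interleaving is at most $O(\log n)$ plus a constant times the decrease in $\Psi$.
\end{lemma}
\begin{proof}
Let $\gamma_i=\min S_{i+1}-\max S_i$ and $\Gamma_i=\min S_{i+1}-\max S_{i-1}$. For $1<i<k$ the round changes $\down(\max S_{i-1})$ from $\Gamma_i$ to $\gamma_{i-1}$ and $\up(\min S_{i+1})$ from $\Gamma_i$ to $\gamma_i$. It makes $O(1)$ other changes. Thus only $O(1)$ weights increase, and $\Psi$ decreases by at least $\sum_i\delta_i-O(\log n)$, where
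\[
\delta_i=\lg(\Gamma_i/\gamma_{i-1})+\lg(\Gamma_i/\gamma_i).
\]
Since $\Gamma_i\ge\gamma_{i-1}+\gamma_i$, we have $\delta_i\ge2$. This pays for the overhead and the number of marked nodes.

Consider consecutive marked nodes $x\in S_i$ and $x'$, at the start or end of the round. With $O(1)$ exceptions, each costing $O(\log n)$, either they are neighbors or $[x,x']=S_i$. Their $\up$ and $\down$ values are terms of the sequence $\gamma_1,\Gamma_2,\gamma_2,\Gamma_3,\dots$ within $O(1)$ places of $\Gamma_i$, and the rest of $w[x,x']$ is at most $2\Gamma_i$. Hence $\lg(w[x,x']/w(x'))$ is at most a constant plus the sum of the $\delta_j$ with $|j-i|=O(1)$. Summing gives the lemma.
\end{proof}

\begin{theorem}\label{thm:dict}
Starting with no keys, splay trees perform any $m$ mergeable dictionary operations on $n$ keys in $O(m\log n)$ time.
\end{theorem}
\begin{proof}
Make each merge one round, with the segments as the runs $S_i$. Only ends of segments are splayed, and all of them are, except perhaps the very last. Each of $A$ and $B$ contains $O(1)$ splayed nodes at any time. A splay path in $C$ meets only the root of $C$ and its last segment. Thus every splay has constant overhead, and the round is an interleaving. Make each other splay, together with any detach that follows it, a round of its own. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:interleave}.
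\end{proof}

\subsection{Mergeable Trees as Self-Adjusting Dynamic Trees}

The dynamic trees of~\cite{ST85} partition a forest into solid paths connected by dashed arcs, and store each solid path as a list. We order each list by label. To \emph{expose} $v$, make three passes along its path to the root. First, in each solid path, splay the node at which the root path enters it. Second, at each dashed arc do a \emph{splice}, which makes the arc solid by at most one detach and one attach at the parent. Third, splay $v$.

To do $\mathit{link}(v,w)$, expose both nodes and add a dashed arc. To do $\mathit{cut}(v)$, expose $v$ and detach the nodes before it. A query exposes its arguments, and splays its answer and the last node of any search it makes. Merging uses the query $\mathit{topmost}(w,x)$, which exposes $w$ only, and searches its list for the first node greater than $x$.

The merging algorithm of~\cite[Section 2]{GKSTW} computes $u=\nca(v,w)$ and stops if $u\in\{v,w\}$. Otherwise it uses topmost queries to find the children $x$ and $y$ of $u$ above $v$ and $w$, or the two roots if $u$ is null. It renames so that $x>y$, and cuts $x$. While $x<w$ it repeats
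\[
t\leftarrow\mathit{topmost}(w,x);\quad \mathit{link}(x,\mathit{parent}(t));\quad \mathit{cut}(t);\quad x\leftarrow t;\quad \text{swap } v,w.
\]
It ends with $\mathit{link}(x,w)$.

The \emph{Strahler number} of a leaf is one. That of any other node is the maximum over its children, plus one if two children attain the maximum. Paths have Strahler number one, caterpillars have Strahler number $O(1)$, and trees with $\ell$ leaves have Strahler number at most $1+\lg\ell$.

\begin{theorem}\label{thm:trees}
If no Strahler number exceeds $\sigma$ between operations, self-adjusting dynamic trees perform any $m$ mergeable tree operations on $n$ nodes, cuts included, in $O(\sigma m\log n)$ time.
\end{theorem}
\begin{proof}
Use the weights above, but set $\up(v)$ as soon as $v$ is linked to a parent. A splice then changes only the weight of the parent.

In each merge, form one round that extends from the end of the expose in the first topmost query of the loop to the end of the expose in the last. Just after such an expose there are two relevant lists. The \emph{main} list contains the root path of $w$. The other begins with $x$ and contains $v$. Let $p$ be the parent of $t$. Before the next such moment, the algorithm does $O(1)$ splays at $p$, $t$, $x$, and $v$, detaches the main list between $p$ and $t$, and attaches the other list at $p$.

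Each of these splays has constant overhead. The other list contains $O(1)$ splayed nodes, as does the main list before the first attach. Later, let $p_0$ be the node of the most recent attach. Only $O(1)$ splayed nodes follow $p_0$ in the main list, and no node before $p_0$ is splayed again in the round. So any path node before $p_0$ is an ancestor of $p_0$ in the splay tree. There are $O(1)$ of these, since $p_0$ was a root $O(1)$ splays ago and a splay increases any depth by at most two. Thus the round is an interleaving.

Make every other splay and splice a round of its own, adding a trivial splay at a root wherever (R1) or (R2) requires one. Each such round satisfies (R3), has price $O(\log n)$, and increases $\Psi$ by $O(\log n)$. It remains to show that there are $O(\sigma m)$ such splices. We adapt the heavy arc argument of~\cite{ST83}.

Call an arc \emph{heavy} if its ends have equal Strahler numbers and \emph{light} otherwise, updating these types only at the end of each operation. A node has at most one heavy arc from a child, and a root path has fewer than $\sigma$ light arcs. Take as potential the number of dashed heavy arcs. Splicing a heavy arc lowers it by one, and splicing a light arc raises it by at most one. So an expose done before the forest changes makes $O(\sigma)$ amortized splices. The remaining exposes of an operation, outside the interleaving, make $O(1)$ splices. All other changes to the potential concern arcs into nodes on $O(1)$ root paths, each of which has $O(1)$ dashed arcs when the operation ends. Only $O(\sigma)$ dashed heavy arcs can enter the nodes of such a path.
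\end{proof}

\section{Splaying Outside a Run}
\label{sec:outside}

This section bounds the restructuring that can occur in a run none of whose nodes is splayed. It does not use weights.

List the path nodes on one side of a splayed node $x$ in symmetric order. Two consecutive ones form a \emph{chord}. The nodes strictly between them form a subtree hanging from the path. A zig-zig step with parent $a$ and grandparent $z$ makes $z$ a child of $a$; we say that it \emph{buries} $z$. If $(a,z)$ and $(z,b)$ are chords, the new subtree of $z$ consists of the nodes strictly between $a$ and $b$. The unburied path nodes after $x$ end up on the left spine of the right subtree of $x$, each a child of the next, and symmetrically for those before $x$.

A run $R$ is \emph{quiet} during a period if no primitive is performed at any of its nodes. A node is \emph{hidden in $R$} if its subtree is contained in $R$.

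\begin{lemma}\label{lem:quiet}
During a period in which $R$ is quiet, the following hold.
\begin{itemize}
\item[(a)] A hidden node stays hidden and is not touched.
\item[(b)] The nodes strictly inside a chord in $R$ are hidden. A node buried between two chords in $R$ becomes hidden.
\item[(c)] If $u,v\in R$ are both touched, then any two neighboring nodes of $[u,v]$ lie within a chord in $R$ of some splay of the period.
\end{itemize}
\end{lemma}
\begin{proof}
The subtree of a node of $R$ changes only when the node is touched, which requires the subtree to contain a node outside $R$. This gives (a), and (b) follows from the description above. A splay that meets $R$ touches both the old and the new top of $R$, and no other primitive changes the top. So the ranges of $R$ spanned by successive such splays share a node. This gives (c).
\end{proof}

Fix an integer $q$. At a moment between rounds, partition a list into $L$ runs, called \emph{units}. The boundary between two adjacent units is a \emph{seam}. From then on, a unit \emph{dies} just before the first splay at one of its nodes. A \emph{fragment} is a maximal run of live units.

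A splay makes a \emph{hit} on a unit $U$ if its path has at most $q$ nodes in $U$, it buries one of them, and the nearest path nodes $a$ before $U$ and $b$ after $U$ exist and lie in the same fragment as $U$. The \emph{span} of the hit is $[a,b]$. Given a set of hits, a \emph{witness} is a chord of a splay, occurring after the partition, that joins two different units and lies in the span of a simultaneous or later hit of the set. Chords of different splays count separately.

We shall bound the number of hits by repeatedly coarsening both space and time. The method is in the spirit of the Marcus--Tardos argument~\cite{MT}; Pettie~\cite{Pettie} used a related division into blocks and epochs for splaying in a deque. The next lemma does one step.

\begin{lemma}\label{lem:sweep}
Let $R$ be a run of units that stays live during a period. Order its seams by any fixed priority, and call the seam of highest priority in a span its \emph{pivot}. Divide the period into consecutive \emph{rows}, and choose $N$ disjoint intervals of seams, called \emph{columns}. Consider a set of hits with spans in $R$ and pivots in the columns. Suppose they occur in $\rho$ rows and have $Y$ witnesses during the period. Then for every integer $r\ge1$, the number of (row, column) pairs containing the pivot of a hit is at most
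\[
6\rho+10rN+3qY/r.
\]
\end{lemma}
\begin{proof}
Assume $N\ge1$. Cut $R$ at the first and last seam of each column, forming at most $2N+1$ \emph{regions}. We first count the (row, region) pairs that contain the unit of a hit. Discard the first and last such region of each row, and then the first $r$ remaining rows of each region. This discards at most $2\rho+r(2N+1)$ pairs.

For each surviving pair choose a hit, say on $U$ with span $[a,b]$. In each of $r$ earlier rows, nodes of $R$ on both sides of $U$ were touched. By Lemma~\ref{lem:quiet}(c), each of these rows has a chord in $R$ across the seam at the right end of $U$. Nodes strictly inside that chord are never touched again in the period, so its left end is in $U$ and its right end is no later than $b$. Thus $U$ contains the left ends of $r$ witnesses, and there are at most $Y/r$ such units. Each unit receives at most $q$ of the hits: at the first, all but $q$ of its nodes are hidden in $R$, and every hit hides another. So at most $qY/r$ pairs survive.

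Now fix a row and a region, and consider the columns of their pivots. At most one column has seams in the interior of the region. Every other column lies entirely to its left or right, boundary included. Take two of the hits whose pivots lie in different columns on the left. Each pivot is the highest-priority seam under a chord across the left boundary of the region, and the later chord contains the earlier. So the later pivot lies to the left of the earlier chord. The later chord therefore covers the whole column of the earlier pivot, along with a seam that outranks every seam of that column. Any subsequent span that meets the column contains this chord, so the column never contains a pivot again.

Thus each (row, region) pair accounts for at most three columns, apart from columns used for the last time. The total is at most $N+3(2\rho+r(2N+1)+qY/r)$.
\end{proof}

\begin{lemma}\label{lem:hits}
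Suppose a set of hits has $Y$ witnesses and involves $p$ distinct (splay, fragment) pairs. For every $\eps>0$ its size is at most $12p+\eps Y+c(q,\eps)L$, where $c(q,\eps)$ depends only on $q$ and $\eps$.
\end{lemma}
\begin{proof}
Number the units from zero. A run of units is \emph{dyadic} if it consists of the units $j2^i,\dots,(j+1)2^i-1$ for some $i,j$. Its size is $2^i$. The \emph{slabs} of a fragment are its maximal dyadic runs; there are at most two of each size. A \emph{border} is a seam between two slabs.

Prioritize the seams of a fragment as follows. Borders outrank all other seams. Among borders, prefer the one whose smaller adjacent slab is smaller. Among other seams, prefer the one for which the smallest dyadic run containing both adjacent units is larger. Break ties from left to right. This defines the pivot of each hit.

Let $b_i=4^i-1$ and $B_i=2^{b_i}$. The \emph{$i$-core} of a fragment is the union of its dyadic runs of size $B_i$. Over all time, the distinct nonempty $i$-cores form a laminar family, so there are at most $2L/B_i$ of them. Each is an $i$-core during one period, and throughout that period the priority order of its interior seams is fixed. An \emph{$i$-column} consists of the seams immediately following the units of a dyadic run of size $B_i$. A hit is \emph{$i$-deep} if its span lies in the current $i$-core of its fragment. Let $N_i$ be the number of distinct pairs ($i$-core, $i$-column of the pivot) among $i$-deep hits. Then $N_i=0$ if $B_i>L$.

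Apply Lemma~\ref{lem:sweep} to each fragment over its lifetime, with single splays as rows and the seams used as pivots as columns. In one splay, a seam lies in at most two spans. So for any $r$ the number of hits is at most
\begin{equation}\label{eq:base}
12p+20rN_0+6qY/r.
\end{equation}

Next we bound $N_i$ in terms of $N_{i+1}$. Let $P$ be the number of pairs ($i$-core, $(i+1)$-column of the pivot) among $(i+1)$-deep hits. Apply Lemma~\ref{lem:sweep} to each $(i+1)$-core. The rows are the periods of the $i$-cores containing it, and the columns are the $(i+1)$-columns that it uses. This gives
\[
P\le12L/B_i+10rN_{i+1}+3qY/r.
\]

Divide each $i$-core into \emph{boxes}, its maximal dyadic runs of size at most $B_{i+1}$. At most $2b_{i+1}$ of its boxes are \emph{small}, meaning of size less than $B_{i+1}$, and these are slabs. There are three kinds of $i$-deep hits.

\emph{The span is not within one box and meets no small box.} Then the hit is $(i+1)$-deep and its pivot lies between two boxes, so the pivot is the last seam of its $(i+1)$-column. These hits contribute at most $P$ to $N_i$.

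\emph{The span is not within one box and meets a small box.} Then it contains a border next to a small box, so its pivot is such a border. These hits contribute $O(b_{i+1}L/B_i)$.

\emph{The span is within one box.} Apply Lemma~\ref{lem:sweep} to each dyadic run over the period in which it is a box. The rows are again the periods of the $i$-cores, and the columns are all its $i$-columns. Summed over boxes, there are at most $P+4b_{i+1}L/B_i$ rows with a hit and at most $(b_{i+1}+1)L/B_i$ columns. There are at most $Y$ witnesses, since boxes existing at the same time are disjoint.

Adding the three contributions gives, for any $r$,
\begin{equation}\label{eq:rec}
N_i\le70rN_{i+1}+24qY/r+O(r\,b_{i+1}L/B_i).
\end{equation}
For a large integer $K$ let $r_i=K^{3^i}$. Use $r=r_0$ in~\eqref{eq:base} and $r=r_{i+1}$ in~\eqref{eq:rec}. When the recurrence is unrolled, the coefficient of $N_i$ is at most $\prod_{j\le i}70r_j\le70^{i+1}\sqrt{r_{i+1}}$. Hence the total coefficient of $Y$ is at most
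\[
6q/K+24q\sum_{i\ge0}70^{i+1}/\sqrt{r_{i+1}},
\]
which is less than $\eps$ if $K$ is large enough. The coefficient of $L$ is $O(\sum_i70^{i+1}r_{i+1}^{3/2}b_{i+1}/B_i)$. This converges for every fixed $K$, because $\lg B_i$ grows as $4^i$ and $\lg r_i$ only as $3^i$.
\end{proof}

\section{Analysis of Rounds via Ranks}
\label{sec:rounds}

We now prove Theorem~\ref{thm:main}. Let $X$ be the total cost of the splays and $Z$ the number of zig-zig steps. We replace the price by a combinatorial quantity $D$, show that $X=O(Z+D)$, and then bound $Z$ by $O(D)$ plus a small fraction of $X$. Chmel et al.~\cite{Chmel} also use ranks that come from outside the splay tree, and also reduce zig-zags to zig-zigs. Accounting collectively for nodes that were touched together goes back to Cole's lazy trees~\cite{CMSS,Cole}.

One observation is used throughout. A node not yet touched in a round has the same subtree as at the start of the round, and no node of that subtree has been touched. In particular, the touched nodes are always closed under taking ancestors.

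\subsection{Ranks and Units}

As in weighted treaps~\cite{SA}, give each node an independent exponential random variable $E_v$ of mean one, fixed for all time, and let $\rank(v)=\lfloor\lg(w(v)/E_v)\rfloor$. For an integer $t$, a \emph{$t$-interval} is a maximal run of nodes of rank at most $t$. It is \emph{proper} if it is not a whole list, and \emph{marked} if it contains a marked node. A node $v$ is \emph{visible} if its list has a marked node $x$ such that no node from $x$ to $v$ has rank greater than that of $v$. A node is visible \emph{in a round} if it is visible at the start or the end of the round. Marked nodes are visible.

Let $D$ be the sum, over all rounds, of the overhead, the number of visible nodes, the rank increases, and the number of proper marked $t$-intervals at the start and at the end, counted separately for each $t$.

\begin{lemma}\label{lem:ranks}
The expectation of $D$ is at most a constant times the total price.
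\end{lemma}
\begin{proof}
The minimum of $E_v/w(v)$ over a run of weight $W$ is exponential with rate $W$, so the expected maximum rank in the run is $\lg W\pm O(1)$. Consider a list with marked nodes $x_1,\dots,x_k$ and finger cost $F$. Node $x_{i+1}$ is the first marked node of a $t$-interval exactly when $t$ is at least its rank and less than the maximum rank on $[x_i,x_{i+1}]$. Node $x_1$ lies in a proper $t$-interval exactly when $t$ is at least its rank and less than the maximum rank in the list. So the expected number of proper marked intervals is $O(F)$.

A node $v$ after $x_i$ has maximum rank on $[x_i,v]$ only if $E_v/w(v)$ is less than twice the minimum of the other such ratios there. This has probability at most $2w(v)/w[x_i,v]$. The sum over $v$ up to $x_{i+1}$ is at most $2\ln(w[x_i,x_{i+1}]/w(x_i))$, and similarly after $x_k$. With the symmetric estimate, the expected number of visible nodes is $O(F)$. Finally, a marked node's rank increases by at most one more than its $\lg w(v)$ does.
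\end{proof}

The ranks do not affect the splays, so we fix them with $D$ at most its expectation.

The \emph{units of a round} are its visible nodes, each by itself, and the maximal runs of other nodes. Since those runs are unmarked, the units are the same at the start and the end of the round. We need units only in lists that contain a touched node at one of these times. Over all rounds there are $O(D)$ such units. The neighbors of a marked $t$-interval are visible, as are its nodes of rank $t$. Therefore:
\begin{description}
\item[(U)] If a unit of invisible nodes meets a marked $t$-interval, at the start or end of the round, then all its nodes have rank less than $t$.
\end{description}

\subsection{Zig-Zag Steps}

\begin{lemma}\label{lem:zigzag}
$X=O(Z+D)$.
\end{lemma}
\begin{proof}
By symmetry it suffices to count \emph{turns}: occurrences on a splay path of a right child $v$ whose left subtree contains the splayed node. Let $r(v)$ be the node just after the subtree of $v$, if any; it is an ancestor of $v$. Call a right child $v$ \emph{anchored} if $r(v)$ does not exist, or if $r(v)$ has been splayed since the start of the last round that touched $v$ (at any time, if $v$ was never touched).

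Say that a primitive \emph{resets} a node if it touches the node or changes whether it is a left child, a right child, or a root. An anchored node stays anchored until it is reset: $r(v)$ can otherwise change only by disappearing in a detach, or by becoming the node of an attach. Among the nodes that a splay at $x$ resets, all right children have $r(v)=x$ afterward, with $O(1)$ exceptions per splay and per zig-zig. A detach or attach resets $O(1)$ nodes. Since a turn resets its node, there are $O(Z+D)$ turns at unanchored nodes.

Different turns of one splay have different values of $r(v)$, each on the path, and at most one has no $r(v)$. So the overhead pays for the turns at which $r(v)$ is missing or has been splayed in the current round.

In any remaining turn, $v$ is anchored and is being touched for the first time in the round. Let $g$ be the last earlier round in which $r(v)$ was marked. Since $v$ is anchored, it has not been touched since the end of $g$. Its subtree, the node $r(v)$, and all their ranks are unchanged since then. Compare the maximum rank in the left subtree of $v$ with that on $[v,r(v)]$. If the former is at least the latter, the left subtree had a node visible from $r(v)$ at the end of $g$. Otherwise $[v,r(v)]$ has a node visible from the splayed node at the start of the current round. So at one of these two moments, both the left subtree of $v$ and $[v,r(v)]$ contain visible nodes. Charge the turn to $v$ at that moment. No such pair is charged twice, since the turn is the first touch of $v$ after the moment.

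Let $a$ be the last visible node before $v$ at that moment, and $b$ the next visible node after $a$. If $b$ is in the subtree of $v$, then $v$ is the top of $[a,b]$. Otherwise $b=r(v)$, and $v$ is the top of the run strictly between $a$ and $b$. So each moment receives at most two charges per visible node.
\end{proof}

\subsection{Crowds}

Lemma~\ref{lem:hits} deals with paths that have few nodes in each unit. We now deal with paths that have many. From here on, $q=501$.

Fix a round $g$ and a unit $U$ of invisible nodes. During $g$, the unit is a single \emph{part}. At the start of each later round we \emph{break} every part containing nodes marked in that round, by deleting those nodes and making each remaining run a part. Thus parts are quiet and their ranks never change.

A node of $U$ becomes \emph{tracked} just after the first splay of $g$ that touches it. It permanently ceases to be tracked when it is hidden in its part, or at the start of a round that breaks its part and will touch it. A \emph{crowd} is a pair consisting of a splay and a part, such that the path contains at least $q$ tracked nodes of the part. For a splay of round $g$ itself, we count all path nodes in the part. These definitions are made separately for each $g$ and $U$.

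\begin{lemma}\label{lem:crowds}
The total number of crowds is $O(\sqrt{DX})$.
\end{lemma}
\begin{proof}
We first check that the tracked nodes of a part are consecutive among its unhidden nodes. During $g$ this follows from Lemma~\ref{lem:quiet}, and hiding preserves it. A node that stays tracked through a break has no marked node in its subtree, and this subtree extends past one end of the old part. Two such nodes in the same new part extend past the same end, so one is an ancestor of the other. A node between them is in that ancestor's subtree. If it is unhidden in the new part, it was unhidden in the old part, and it too stays tracked.

It follows that some tracked node of the part, the \emph{head}, is an ancestor of all the others. Those before the head are ancestors of the left neighbor of the part, and those after it are ancestors of the right neighbor. A \emph{fan} is a connected component, under tree edges, of the tracked nodes other than the head. Each fan is a path of left edges or a path of right edges. Give a fan of $k$ nodes the potential $\phi(k)=\min\{k,20\sqrt k\}$. This function is increasing and subadditive, so uniting fans never increases the potential. Neither does a break, which only removes upper portions of fans.

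Consider a splay, say at a node before the part, whose path contains $k+1$ tracked nodes. These are the head and some entire fans, of sizes $k_1,k_2,\dots$ with sum $k$. They are consecutive among the path nodes on their side. If $k=0$, the head and the fans do not change. Otherwise the last unburied one becomes the head, and the other $k'$ unburied ones are connected. Of the buried ones, some number $e\le2$ stay unhidden. So $k'+e\le k$, and the potential drops by at least
\[
\sum_i\phi(k_i)-\phi(k')-e.
\]
If every $k_i\le400$, this is nonnegative, and for $k\ge500$ it is at least $k-20\sqrt k-2\ge1$. Suppose instead that $k_1>400$. The splay pairs off all but at most two nodes of that fan in zig-zig steps, leaving at most $k_1/2+1$ unburied. By subadditivity the drop is at least $\phi(k_1)-\phi(k_1/2+1)-2\ge1$. So the potential never increases in this way, and it pays for every crowd with $q$ tracked nodes.

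It remains to account for a splay of $g$ that touches $j\ge1$ nodes of $U$ for the first time in $g$. These are consecutive on their side of the path. Tracking them adds one connected set and at most three other nodes to the fans, so it adds $O(\sqrt j)$ potential. This amount also pays for the splay if it forms a crowd.

The newly touched nodes of a splay lie in one previously untouched subtree. At most two units meet this subtree and also contain previously touched nodes. Thus the number of such (splay, unit) pairs is at most the number of units plus twice the number of splays, which is $O(D)$. The values of $j$ sum to at most $X$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Groups}

Between rounds, call a node \emph{$t$-exposed} if it has rank at most $t$ and a descendant of rank greater than $t$. Equivalently, its subtree contains a neighbor of its $t$-interval $I$. If $I$ has exposed nodes, its top is one of them. Those before the top are ancestors of the left neighbor of $I$, each a descendant of the next, and symmetrically for those after the top. So a set closed under ancestors contains a consecutive subsequence of the exposed nodes of $I$.

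For each $t$ we partition the $t$-exposed nodes into \emph{groups}; initially there are none. A round \emph{stirs} a node, at level $t$, if it touches the node and the node lies in a marked $t$-interval at the start or end of the round. At the end of each round we update the groups as follows.
\begin{enumerate}
\item Remove all nodes that were stirred or are no longer exposed.
\item For each $t$-interval that was marked at the start, split the group that contained its top into the nodes before the top and the nodes after it.
\item In each new $t$-interval, make the stirred exposed nodes a new group, \emph{born} in this round.
\end{enumerate}
The two pieces of a split group keep its round of birth.

\begin{lemma}\label{lem:groups}
\begin{itemize}
\item[(a)] The groups partition the $t$-exposed nodes, and each consists of consecutive exposed nodes of one $t$-interval.
\item[(b)] Suppose $u$ and $v$ start a round in one group and are neither removed nor separated by the update. Then $[u,v]$ contains no marked node of the round, and it does not contain both a touched node and a visible node.
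\item[(c)] Over all rounds and all $t$ there are $O(D)$ births and splits.
\end{itemize}
\end{lemma}
\begin{proof}
Assume (a) at the start of a round. A touched node in a $t$-interval that was unmarked at the start was exposed at the start, because its original subtree contains a marked node. An untouched node keeps its subtree and the ranks in it. So every newly exposed node is stirred, and the updated groups partition the exposed nodes.

Let $u,v$ be as in (b), in the $t$-interval $I$ at the start. We claim that either $[u,v]$ is untouched, or $I$ is unmarked and is still a $t$-interval at the end. If $I$ is marked, then $u$ and $v$ are untouched and on the same side of its top. One is an ancestor of the other, so $[u,v]$ is untouched. If $I$ is unmarked, it ends the round inside some $t$-interval $I'$, and $I'=I$ unless $I'$ is marked. If $I'$ is marked, $u$ and $v$ are untouched. Were they on opposite sides of the top of $I$, both neighbors of $I$ would be untouched, forcing $I'=I$. So again one is an ancestor of the other. This proves the claim. An unmarked $t$-interval contains no visible node, so (b) follows.

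In both cases of the claim, no node of $[u,v]$ is stirred or becomes exposed. So old groups remain consecutive. A new $t$-interval is either marked or contained in one old $t$-interval, so either all or none of its touched nodes are stirred. The touched nodes are closed under ancestors, so new groups are consecutive too. This proves (a).

Charge each split to a proper marked interval at the start of the round, and each birth in a marked interval to that interval. Any other birth occurs in a proper unmarked interval $I'$ that was a maximal unmarked run of an old marked interval $I$. At the end, $I'$ has a neighbor $y$ of rank greater than $t$, and by (R3) $y$ was already its neighbor at the start. Either $y\in I$, and the rank of $y$ rose past $t$, or $I$ was proper and $I'$ was at one of its ends. Each pair $(y,t)$ or $(I,t)$ accounts for at most two such births. This proves (c).
\end{proof}

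\subsection{Zig-Zig Steps}

\begin{lemma}\label{lem:zigzig}
For every $0<\eps<1$ we have $Z\le c\,(\eps X+\sqrt{DX})+c(\eps)D$, where $c$ is an absolute constant and $c(\eps)$ depends only on $\eps$.
\end{lemma}
\begin{proof}
Let $C=30q$. For each splay and each stretch that it meets, divide the nodes it buries in the stretch into batches of $2C+1$ consecutive ones, with at most $2C$ left over. The leftover nodes and the buried nodes outside stretches number $O(D)$. The run from the first to the last node of a batch is a \emph{window}. The windows of one splay are disjoint. It suffices to count windows, which are of three kinds.

\medskip\noindent\textbf{Case 1:} The window meets more than one unit of the current round. Let $g$ be the current round and let $R$ be the window.

\medskip
Otherwise the window lies in one unit of invisible nodes. Let $t$ be its maximum rank, and let $I$ be its $t$-interval at the start of the round. By (U), $I$ is unmarked. So $I$ is quiet throughout the round, and the path nodes in the window were $t$-exposed at the start. Let $z$ be the middle node of the batch, and let $G$ be its group at level $t$.

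\medskip\noindent\textbf{Case 2:} $G$ contains neither end of the window. Then $G$ lies inside the window. At most $\eps X$ windows contain more than $1/\eps$ path nodes. For any other window of this case, all but at most $1/\eps$ nodes of $G$ are hidden in $I$, and the splay hides one more, namely $z$. Hidden nodes are not touched again in the round, and they leave $G$ at its end. So from the first such window on, $G$ and the groups into which it is later split account for at most $1/\eps$ of them. By Lemma~\ref{lem:groups}(c), Case 2 has at most $\eps X+O(D/\eps)$ windows.

\medskip\noindent\textbf{Case 3:} $G$ contains an end of the window. Let $R$ be the run from that end to $z$, and let $g$ be the round in which $G$ was born. All path nodes in $R$ belong to $G$. They were stirred in $g$ and have stayed in one group ever since. By Lemma~\ref{lem:groups}(b), $R$ has been quiet since the end of $g$.

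\medskip
In Cases 1 and 3 we now have a round $g$ and a run $R$ in which the splay buries more than $C$ nodes. Call the window \emph{dense} if some unit $U$ of $g$ has at least $q$ path nodes in $R$, and \emph{sparse} otherwise.

A dense window gives a crowd whose part meets the window but does not contain it. This is immediate in Case 1. In Case 3, $R\cap U$ lies in one part of $U$. By (U), all nodes in parts of $U$ have rank less than $t$, so the window is not contained in that part. The path nodes in $R\cap U$ were touched in $g$, and they are still tracked. Indeed, a node hidden in its part is not touched for the rest of that round and is not $t$-exposed at its end. A node touched in a round that breaks its part lies in a marked $t$-interval, so that round is an earlier one and stirs it. Either event is impossible for a path node in $G$. Since the windows of a splay are disjoint, each crowd arises from at most two of them. By Lemma~\ref{lem:crowds} there are $O(\sqrt{DX})$ dense windows.

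In a sparse window, more than $30$ units of $g$ contain buried nodes of $R$. Among the units with path nodes in $R$, discard the first two and the last two. At least $26$ units with buried nodes remain. The nearest path nodes on both sides of each lie in units contained in $R$, and all such units are live. So the window gives at least $26$ hits in one fragment. Here hits refer to the partition into units made at the start of $g$ in Case 1, and at the end of $g$ in Case 3. Different windows give different hits.

Apply Lemma~\ref{lem:hits} to each of these partitioned lists and its hits. The values of $L$ sum to $O(D)$. The values of $p$ sum to at most the number $S$ of sparse windows. We claim that the values of $Y$ sum to at most $2X$.

A chord can be a witness for Case 1 only in its own round. Suppose a chord $(u,v)$ is a witness for Case 3 and round $g$, so that it lies in one of the runs $R$. It joins different units of $g$, so $[u,v]$ contains a node visible in $g$. Since $u$ is touched while $R$ is quiet, $u$ was not hidden in $R$ at the end of $g$. It was therefore an ancestor of an end of $R$, and so was touched in $g$. By Lemma~\ref{lem:groups}(b), $g$ is the last round before that of the chord in which these nodes included both a touched node and a visible node. So the chord determines $g$, which proves the claim.

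We conclude that $26S\le12S+2\eps X+O(c(q,\eps)D)$. Adding the resulting bound on $S$ to the bounds for dense windows and for Case 2 gives the lemma.
\end{proof}

Lemmas~\ref{lem:zigzag} and~\ref{lem:zigzig}, with $\eps$ a small enough constant, give $X\le X/2+O(\sqrt{DX}+D)$. Hence $X=O(D)$, and Lemma~\ref{lem:ranks} completes the proof of Theorem~\ref{thm:main}.

\section{Complexity}
\label{sec:complexity}

For mergeable trees without cuts and parent queries, Georgiadis et al.\ gave an $O(\log n)$ upper bound and an inverse-Ackermann lower bound, and conjectured that the latter is far from tight. We close this gap. The proof uses the grid and the information transfer argument of P\u{a}tra\c{s}cu and Demaine~\cite{PD}. It avoids deletions by labeling each edge with the time at which it expires, a device that Parsa~\cite{Parsa} used for Reeb graphs.

\begin{theorem}\label{thm:lower}
In the cell probe model with $O(\log n)$-bit cells, any deterministic or Las Vegas structure supporting insert, merge, and nca needs $\Omega(n\log n)$ expected time on some sequence of $O(n)$ operations.
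\end{theorem}
\begin{proof}
Represent a graph by one node per vertex and one per edge, with distinct labels and with all vertex labels above all edge labels. To add an edge $e=\{u,v\}$, insert $e$ and do $\merge(u,e)$ and $\merge(v,e)$. For any threshold $\theta$, consider the components of the forest restricted to labels at least $\theta$. A merge unites the components of its arguments if both have labels at least $\theta$, and otherwise changes no component. So for distinct connected vertices $u,v$, the node $\nca(u,v)$ is the edge of largest label $\theta$ such that edges with labels at least $\theta$ connect $u$ and $v$.

Let $s=\Theta(\sqrt n)$ be a power of two. Use a hub vertex and layers $0,\dots,s$ of $s$ vertices each. For $0\le\tau<s$, let $i(\tau)$ be one plus the $\lg s$-bit reversal of $\tau$. Initially, for each $\tau$, add a fixed perfect matching between layers $i(\tau)-1$ and $i(\tau)$, with labels in $(2\tau,2\tau+1)$. Then perform steps $\tau=0,\dots,s-1$. Step $\tau$ adds a uniformly random perfect matching between these two layers, with labels above $2s$. It then adds edges from the hub to all of layer $0$, with labels in $(2\tau+1,2\tau+2)$. Finally it asks for the nca of the hub and each vertex of layer $i(\tau)$. There are $O(s^2)$ operations, and the labels can be scaled to $O(\log n)$-bit integers.

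At the time of these queries, the edges with labels above $2\tau+1$ form a tree. It consists of the newest hub edges and the newest matching between each two adjacent layers. Each answer is a hub edge, so the answers reveal the composition of the first $i(\tau)$ current matchings.

Take a dyadic interval of $2h$ steps, and fix the random matchings outside its first half. In sorted order, the values of $i(\tau)$ alternate between the two halves, starting with the first. So the answers in the second half determine all $h$ matchings of the first half, which have entropy $h\lg(s!)$. These answers can be computed from the addresses and contents of the cells that are read in the second half and were last written in the first. The expected number of such cells is therefore $\Omega(hs)$. Each read is counted for at most one dyadic interval. Summing over the $s/(2h)$ intervals for each of the $\lg s$ values of $h$ gives $\Omega(s^2\log s)$ probes.
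\end{proof}

The question we leave open is whether the factor $\sigma$ can be removed from Theorem~\ref{thm:trees}. The interleaving rounds have $O(\log n)$ amortized price on every forest; the factor comes entirely from the splices that precede them. The usual analysis of splices weights a node by the size of its dashed subtrees, whereas Lemma~\ref{lem:interleave} weights it by the gaps next to it. We do not know how to serve both purposes with one set of weights.

\end{document}
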